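\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\operatorname{in}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Hilbert's 17th problem in a quasianalytic class]{Failure of Hilbert's 17th problem in a quasianalytic class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every nonnegative real-analytic germ is a sum of squares of meromorphic germs. We show that the corresponding statement for quasianalytic classes is false, even for the class of all $C^\infty$ functions definable in a polynomially bounded o-minimal structure. In our example the real Nullstellensatz also fails, and the field of fractions has infinite Pythagoras number. The example has three variables, which is the least possible number for definable germs.
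\end{abstract}

\maketitle

\section{Introduction}

Hilbert's 17th problem, solved by Artin \cite{Artin}, asks whether a nonnegative polynomial is a sum of squares of rational functions. Risler \cite{Risler} proved the analogous statement, together with the real Nullstellensatz, for germs of real-analytic functions. Benoist \cite{Benoist} showed that $2^{n-1}$ squares of meromorphic germs suffice in $n$ variables. Quasianalytic classes share much of the geometry of the analytic class, including resolution of singularities and the \L ojasiewicz inequalities \cite{BM}. Whether Hilbert's problem has a positive solution in these classes has, as far as we know, remained open; see \S\ref{ssec:earlier}.

We answer this question in the negative. Given a polynomially bounded o-minimal expansion $\cS$ of the real field, let $\cD_n=\cD_n(\cS)$ denote the ring of germs at $0\in\R^n$ of $C^\infty$ functions definable in $\cS$ with parameters. These functions form a quasianalytic class \cite{Miller}, so $\cD_n$ has a field of fractions $\cK_n$. Our example is built on the curve and the two polynomials
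\[
\gamma(t)=(t^4,t^6,t^7),\qquad q_1=x_2^2-x_1^3,\qquad q_2=x_3^2-x_1^2x_2,
\]
which satisfy $q_1\circ\gamma=q_2\circ\gamma=0$.

\begin{theorem}[Failure of Hilbert's 17th problem]\label{thm:main}
Let $\cF$ be a countable, possibly empty, family of restricted analytic functions. There are functions $H_1,H_2$, analytic near $[-1,1]^3$, with the following property. Put $F=q_1H_1+q_2H_2$, and let $\cS$ be the expansion of the real field by $\cF$ and $F|_{[-1,1]^3}$. Then
\[
f=q_1^2+q_2^2-F^2
\]
is nonnegative on $[-1,1]^3$, but is not a sum of squares in $\cK_n(\cS)$ for any $n\geq3$.
\end{theorem}

The structure $\cS$ is a reduct of $\R_{\mathrm{an}}$, so it is o-minimal and polynomially bounded \cite{vdD}. The other two analytic results quoted above fail in the same structure. Recall that the \emph{real radical} of an ideal $I$ consists of the elements $h$ such that $h^{2r}+\sum g_j^2\in I$ for some $r\geq1$ and some $g_j$. Let $E=4x_1\p_1+6x_2\p_2+7x_3\p_3$.

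\begin{theorem}[Real Nullstellensatz and Pythagoras number]\label{thm:main2}
The function $F$ in Theorem \ref{thm:main} can be chosen so that, in addition, for every $n\geq 3$:
\begin{enumerate}
\item[(a)] $F$ does not belong to the real radical of $(q_1,q_2)\cD_n$, although it vanishes wherever $q_1=q_2=0$;
\item[(b)] for every $m\geq1$, the germ $\sum_{j=0}^{m-1}(E^jF)^2$ is not a sum of fewer than $m$ squares in $\cK_n$.
\end{enumerate}
In particular, the Pythagoras number of $\cK_n$ is infinite.
\end{theorem}

By resolution of singularities, $f$ becomes locally the square of a definable smooth function after finitely many blowings-up. Theorem \ref{thm:main} shows that these local squares cannot be blown down to any representation of $f$ as a sum of squares, whatever definable smooth denominators are allowed.

The proof runs as follows. We take $H=(H_1,H_2)$ generic, so that a definable representation of $f$ would persist when $H$ is perturbed. The value of a definable function at a general point $x$ depends on $F$ only near finitely many \emph{real} points. If the function is analytic at the origin, the coordinates of these points turn out to be roots of hyperbolic polynomials. Three blowings-up show that a point which coincides with $x$ along $\gamma$ meets the complexified curve only for $x$ in a set of codimension two. By Hartogs's theorem, the representation then persists near $\gamma(t)$, to any finite order in $\eps$, when $F$ is replaced by $F+\eps$. This is impossible, because $q_1^2+q_2^2-(F+\eps)^2=-\eps^2$ on the curve.

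Three variables are necessary in Theorem \ref{thm:main}.

\begin{proposition}[Two variables]\label{prop:plane}
In every polynomially bounded o-minimal expansion of the real field, each nonnegative germ in $\cD_2$ is a sum of two squares in $\cD_2$. The same holds in any quasianalytic class in which formal divisibility of germs in two variables implies divisibility.
\end{proposition}

Section \ref{sec:prelim} contains background on definable functions, and the estimate for hyperbolic polynomials along $\gamma$ (Lemma \ref{lem:roots}). In Section \ref{sec:construction} we choose $F$, study how a definable identity varies with $F$ (\S\S\ref{ssec:var}, \ref{ssec:ann}), and construct the deformation (\S\ref{ssec:deform}). Theorems \ref{thm:main} and \ref{thm:main2} are deduced in \S\ref{ssec:proofs}. Proposition \ref{prop:plane} is proved in Section \ref{sec:plane}.

\subsection{Real algebra of quasianalytic classes}\label{ssec:earlier}
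The classical proofs for analytic germs use Weierstrass division, which fails in quasianalytic classes in general \cite{Childress}. Real algebra in the quasianalytic setting has been studied by Pieroni \cite{Pieroni}, Nowak \cite{NowakReal}, and Acquistapace, Broglia and Nicoara \cite{ABN}. The Nullstellens\"atze of \cite{NowakReal,ABN} use a radical defined by \L ojasiewicz inequalities. Theorem \ref{thm:main2}(a) shows that, in a general quasianalytic class, this radical cannot be replaced by the real radical.

For definable functions of class $C^r$, with $r$ finite, Acquistapace, Andradas and Broglia \cite{AAB} proved a Positivstellensatz in every o-minimal structure; see also Fischer \cite{Fischer}. By Theorem \ref{thm:main}, their result does not extend to $r=\infty$.

Belotto da Silva and Kiro \cite{BK} recently found quasianalytic Denjoy--Carleman classes whose local rings are not Noetherian, by showing that ideals such as $(x_2^2+x_1^4)$ need not be closed. Those ideals do satisfy the real Nullstellensatz, since their real radical is the maximal ideal. The same paper shows that formal divisibility implies divisibility in two variables for the weights $M_k=(\log(k+e))^{ak}$, $0<a\leq1$, so Proposition \ref{prop:plane} applies to these classes. We do not decide Hilbert's problem for Denjoy--Carleman classes in general, nor for structures containing all of $\R_{\mathrm{an}}$.

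\section{Preliminaries}\label{sec:prelim}

\subsection{Quasianalytic classes}
Following \cite{BM}, a \emph{quasianalytic class} $\cQ$ is a class of $C^\infty$ functions that contains the polynomials, is closed under composition, division by a coordinate and local inversion of mappings, and in which a germ is determined by its Taylor series. Such a class is closed under differentiation and satisfies the implicit function theorem. We write $\cQ_n$ for its ring of germs at $0\in\R^n$, and regard $\cQ_n$ as a subring of $\R[[x]]$. Throughout, $|\cdot|$ denotes the maximum norm on $\C^n$.

\subsection{Structures generated by restricted analytic functions}
Let $\cA$ be the Banach algebra of real power series $\phi=\sum\phi_\alpha y^\alpha$ in three variables such that
\[
\|\phi\|:=\sum|\phi_\alpha|\,2^{|\alpha|}<\infty.
\]
Put $V=\cA^2$, and let $\cA_\C$, $V_\C$ be the complexifications. For $H\in V_\C$, write
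\[
F_H:=q_1H_1+q_2H_2.
\]
Derivatives of definable functions are definable, so we may assume that $\cF$ is closed under differentiation. For $H\in V$, let $\cS_H$ be the ordered real field expanded by $\cF$ and by the restrictions to $[-1,1]^3$ of all $\p^\alpha F_H$. Its language is countable and does not depend on $H$. We say \emph{$0$-definable} for definable without parameters. We use the following two theorems.

\begin{itemize}
\item[(G)] (Gabrielov \cite{Gab}.) The expansion of the ordered real field by a family of restricted analytic functions closed under differentiation is model complete. Thus every $0$-definable set is defined by an existential formula.
\item[(T)] (van den Dries and Miller \cite{DM}, extending a theorem of Tamm.) For every family of functions definable in $\R_{\mathrm{an}}$, there is an integer $N$ such that a member of the family which is $C^N$ near a point is analytic near that point.
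\end{itemize}

\begin{definition}[Equations]
An \emph{equation} is a polynomial $\Theta$ with rational coefficients in variables $x=(x_1,x_2,x_3)$, $g=(g_1,\dots,g_k)$ and $(F_\alpha)_{|\alpha|<m}$, where $k,m\geq1$. A \emph{solution for $H$} is a mapping $g(x)$, defined near $0$, such that
\[
\Theta\bigl(x,\,g(x),\,(\p^\alpha F_H(x))_{|\alpha|<m}\bigr)\equiv0.
\]
\end{definition}

\begin{lemma}[Elimination of parameters]\label{lem:param}
Suppose that $\Theta$ has a solution $g\in\cD_3(\cS_H)^k$ for $H$, with $g_1\neq0$. Then it has a solution with $g_1\ne0$ which is analytic and $0$-definable in $\cS_H$.
\end{lemma}

\begin{proof}
Represent $g$ on an open cube $B\subset[-1,1]^3$ with centre $0$ and rational vertices. Then $g$ is a member of a $0$-definable family $g(\cdot,c)$ of mappings on $B$. Take $N$ as in (T). The set of $c$ such that $g(\cdot,c)$ is $C^N$, solves the equation on $B$, and has $g_1(\cdot,c)\not\equiv0$, is $0$-definable and nonempty. By definable choice, it contains a $0$-definable point. The corresponding mapping is analytic on $B$, so its first component has a nonzero germ at $0$.
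\end{proof}

Fix, for each member of $\cF$, an open cube containing the closed unit cube on which it is analytic. For the functions $\p^\alpha F_H$ we use $(-2,2)^3$. An \emph{expression} in variables $z_1,\dots,z_r$ is a polynomial with rational coefficients in these variables and in symbols $\varphi(z_{i_1},\dots,z_{i_s})$, where $\varphi\in\cF$ or $\varphi=\p^\alpha F$. Given $H$, an expression defines an analytic function on the open set where all arguments lie in the chosen cubes. There are countably many expressions, and their partial derivatives are again expressions.

\begin{definition}[Charts]
A \emph{chart} $\sigma$ consists of integers $k\leq N$, a tuple $\Psi=(\Psi_1,\dots,\Psi_N)$ of expressions in $(x,w)\in\R^3\times\R^N$, and bounded open boxes $U_\sigma\subset\R^3$, $W_\sigma\subset\R^N$ with rational vertices, such that $\Psi$ is defined on $\overline U_\sigma\times\overline W_\sigma$.

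Let $\Omega_\sigma$ be the set of $H\in V$ such that, for every $x\in\overline U_\sigma$, the system $\Psi(x,w)=0$ has exactly one solution in $\overline W_\sigma$, this solution lies in $W_\sigma$, and $\det(\p\Psi/\p w)\neq0$ there. For $H\in\Omega_\sigma$, let $g^\sigma_H:U_\sigma\to\R^k$ be given by the first $k$ components of the solution.
\end{definition}

There are countably many charts. By compactness and the implicit function theorem, $\Omega_\sigma$ is open in $V$ and $g_H^\sigma(x)$ is continuous in $(x,H)$. It is analytic in $(x,H)$ when $H$ is confined to a finite-dimensional affine subspace.

The next lemma is a standard consequence of model completeness; cf.\ Jones and Wilkie \cite{JW}.

\begin{lemma}[Local description of definable mappings]\label{lem:charts}
Let $B\subset\R^3$ be open, and let $g:B\to\R^k$ be $0$-definable in $\cS_H$. Say that a chart $\sigma$ \emph{represents} $g$ if $H\in\Omega_\sigma$, $U_\sigma\subset B$ and $g=g^\sigma_H$ on $U_\sigma$. Then every nonempty open subset of $B$ contains $U_\sigma$ for some chart $\sigma$ representing $g$.
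\end{lemma}

\begin{proof}
Apply (G) to the graph of $g$. Introduce new variables for nested terms, and distinguish cases according to whether the arguments lie in the unit cubes. The graph is then a finite union of images, under $(x,w)\mapsto(x,w_1,\dots,w_k)$, of sets $Z\subset\R^3\times\R^N$ defined by equations and strict inequalities between expressions.

Consider the manifolds on which finitely many given expressions vanish and have linearly independent differentials. There are countably many of them. By Sard's theorem, almost every $a\in B$ is a regular value of the projection to $x$-space of each of them. Fix such $a$, and a point $(a,b)$ in one of the sets $Z$.

Let $\mathfrak p$ be the set of expressions that are defined and vanish at $(a,b)$. Choose $\Psi_1,\dots,\Psi_r\in\mathfrak p$ with independent differentials at $(a,b)$, with $r$ maximal, and let $Y$ be the manifold they define. By Cramer's rule, the tangent bundle of $Y$ near $(a,b)$ is spanned by vector fields whose coefficients are expressions. By maximality of $r$, these vector fields preserve $\mathfrak p$. Every element of $\mathfrak p$ therefore restricts to a function on $Y$ with zero Taylor series at $(a,b)$. It follows that $Y\subset Z$ near $(a,b)$.

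Since $a$ is a regular value, $\p(\Psi_1,\dots,\Psi_r)/\p w$ has rank $r$ at $(a,b)$. Add $N-r$ suitable equations $w_i=c_i$, with $c_i$ rational and close to $b_i$. The implicit function theorem gives a chart representing $g$, whose box $U_\sigma$ is an arbitrarily small neighbourhood of $a$.
\end{proof}

\subsection{Hyperbolic polynomials}
A monic polynomial $P(x,Y)$ in $Y$, with real-analytic coefficients, is \emph{hyperbolic} if all its roots are real for real $x$. By Bronshtein's theorem \cite{Bron}, its roots, arranged in increasing order, are locally Lipschitz functions of $x$. Along $\gamma$, the roots that vanish satisfy a better estimate.

\begin{lemma}[Estimate on the roots along $\gamma$]\label{lem:roots}
Let $P(x,Y)$ be hyperbolic near $0\in\R^3$. There is a constant $C$ with the following property. For every sufficiently small $t>0$, the roots $\lambda$ of $P(x,\cdot)$ that tend to $0$ as $x\to\gamma(t)$ satisfy
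\begin{equation}\label{eq:roots}
|\lambda|\leq C\,t\,|x-\gamma(t)|
\end{equation}
for all $x$ in some neighbourhood of $\gamma(t)$ in $\C^3$.
\end{lemma}

\begin{proof}
By Hensel's lemma, $P=P^0P^1$ near the origin, where $P^0(0,Y)=Y^d$ and $P^1(0,0)\neq0$. Write $P^0=Y^d+\sum b_j(x)Y^{d-j}$. The sum of the squares of its roots is a nonnegative analytic function vanishing at $0$, so it is $O(|x|^2)$. The roots are therefore $O(|x|)$ for real $x$, and $b_j$ vanishes to order at least $j$ at $0$. Consequently, if $\pi$ is a coordinate chart of the blowing-up of the origin, with exceptional coordinate $\zeta$, then
\[
\zeta^{-d}\,P^0(\pi(\cdot),\zeta Y)
\]
is again hyperbolic, with analytic coefficients near the origin.

We carry out this operation three times, using the following substitutions. The last column gives the lifting of $\gamma(t)$.
\[
\begin{array}{lll}
x=(v_1,\ v_1v_2,\ v_1v_3),\quad & \zeta=v_1,\quad & v=(t^4,t^2,t^3);\\
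v=(w_1w_2,\ w_2,\ w_2w_3), & \zeta=w_2, & w=(t^2,t^2,t);\\
w=(u_1u_3,\ u_2u_3,\ u_3), & \zeta=u_3, & u=(t,t,t).
\end{array}
\]
We obtain a hyperbolic polynomial $Q(u,Y)$ near $u=0$. Direct computation gives
\[
v_1w_2u_3=x_3,\qquad
u(x)=\Bigl(\frac{x_1^2}{x_3},\ \frac{x_2^2}{x_1x_3},\ \frac{x_3}{x_2}\Bigr).
\]

Let $t>0$ be small, and put $a=\gamma(t)$. Each lifting of $a$ is close to the origin, so none of the three discarded factors has the root $0$ there. Hence the roots of $P(x,\cdot)$ that tend to $0$ as $x\to a$ are of the form $x_3\mu$, where $\mu$ is a root of $Q(u(x),\cdot)$ that tends to $0$. The ordered roots of $Q$ are Lipschitz on a fixed real neighbourhood of $0$. Near $a$, we have $|x_3|\leq2t^7$, and the first derivatives of $u(x)$ are $O(t^{-6})$. This proves \eqref{eq:roots} for real $x$ near $a$, with $C$ independent of $t$.

Finally, let $c_j(x)$ be the $j$th elementary symmetric function of these roots. It is holomorphic near $a$. By the real estimate, $c_j$ vanishes to order at least $j$ at $a$, and its homogeneous part of degree $j$ has coefficients $O(t^j)$, uniformly in $t$. Therefore $|c_j(x)|\leq(C't|x-a|)^j$ for complex $x$ close enough to $a$, with $C'$ independent of $t$. The roots are then bounded by $2C't|x-a|$.
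\end{proof}

\begin{remark}[Choice of the curve]
The lemma is false for $(t^3,t^4,t^5)$. On that curve, the symmetric matrix with rows $(x_1,x_2)$ and $(x_2,x_3)$ has a zero eigenvalue whose gradient does not tend to $0$. The repeated division by an exceptional coordinate in the proof is the operation that defines the Arf closure of a branch \cite{Lipman}.
\end{remark}

\section{Construction and deformation of the example}\label{sec:construction}

\subsection{A generic function}\label{ssec:generic}
We choose $H$ by Baire's theorem. Generic functions were used to construct o-minimal structures by Le Gal and Rolin \cite{LR} and by Le Gal \cite{LeGal}.

Consider the following data: an equation $\Theta$; a polydisc $D=\{|x|<\rho\}\subset\C^3$, with $\rho\in(0,1)$ rational; an integer $R$; and two charts $\sigma,\tau$, with the same $k$ as $\Theta$, such that $U_\sigma,U_\tau\subset D$. Let
\[
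X=X(\Theta,D,R,\sigma,\tau)
\]
be the set of $H\in\Omega_\sigma\cap\Omega_\tau$ for which $\Theta$ has a holomorphic solution $g:D\to\C^k$ such that
\[
|g|\leq R,\qquad g|_{U_\sigma}=g^\sigma_H,\qquad g|_{U_\tau}=g^\tau_H.
\]
By Montel's theorem, $X$ is relatively closed in the open set $\Omega_\sigma\cap\Omega_\tau$. Thus $X\setminus\operatorname{int}X$ is nowhere dense in $V$. There are countably many choices of the data. We can therefore fix $H\in V$, with $\|H_1\|,\|H_2\|<1/2$, such that
\begin{equation}\label{eq:generic}
H\in X\ \Longrightarrow\ H\in\operatorname{int}X,\qquad\text{for every choice of the data.}
\end{equation}
From now on, $F:=F_H$ and $\cS:=\cS_H$.

\subsection{Variations of a solution}\label{ssec:var}
In \S\S\ref{ssec:var}--\ref{ssec:deform}, we fix an equation $\Theta$, a $0$-definable analytic solution $g$ for $H$, and an integer $K\geq1$. Choose $D$ and $R$ as above so that $g$ is defined on $D\cap\R^3$ and extends holomorphically to $D$, with $|g|\leq R$. Call a chart $\tau$ \emph{admissible} if it represents $g$ and $U_\tau\subset D$. By Lemma \ref{lem:charts}, the boxes of the admissible charts have dense union in $D\cap\R^3$.

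Fix an admissible chart $\sigma$, and apply \eqref{eq:generic} with $\tau=\sigma$. For every $H'$ in a neighbourhood $\mathcal N$ of $H$, the mapping $g^\sigma_{H'}$ extends to a holomorphic solution $g_{H'}$ for $H'$ on $D$, with $|g_{H'}|\leq R$. This extension is unique, is real at real points, and depends only on $F_{H'}$. Applying \eqref{eq:generic} to any other admissible chart $\tau$, we get
\begin{equation}\label{eq:persist}
g_{H'}=g^\tau_{H'}\ \text{ on } U_\tau,\qquad\text{for all $H'$ sufficiently close to $H$.}
\end{equation}

The proof of the next lemma is Bernstein's classical argument for separately analytic functions.

\begin{lemma}[Analytic dependence]\label{lem:analytic}
Let $\Xi_1,\dots,\Xi_r\in V$. The mapping
\[
(x,s)\longmapsto g_{H+\sum s_i\Xi_i}(x)
\]
extends holomorphically to a neighbourhood of $D\times\{0\}$ in $\C^3\times\C^r$.
\end{lemma}

\begin{proof}
By the implicit function theorem, there are a complex ball $B_0\subset D$, centred in $U_\sigma$, and $\eta>0$, such that the mapping has a bounded holomorphic extension to $B_0\times\{|s|<2\eta\}$. We may assume that $H+\sum s_i\Xi_i\in\mathcal N$ for $s\in[-\eta,\eta]^r$. By Montel's theorem and uniqueness, the mapping is continuous on $D\times[-\eta,\eta]^r$.

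Expand it in products of Chebyshev polynomials of the $s_i/\eta$. The coefficients $c_\beta(x)$ are holomorphic on $D$ and bounded by $2^rR$. On $B_0$ they decay geometrically in $\beta_1+\dots+\beta_r$. By the two-constants theorem, for each compact $D'\subset D$ there is $\kappa\in(0,1)$ such that
\[
\sup_{D'}|c_\beta|\leq\Bigl(\sup_{B_0}|c_\beta|\Bigr)^{\kappa}\Bigl(\sup_D|c_\beta|\Bigr)^{1-\kappa}.
\]
So the coefficients also decay geometrically on $D'$. The series therefore converges uniformly for $x\in D'$ and $s$ in a complex neighbourhood of $[-\eta,\eta]^r$.
\end{proof}

For $1\leq j\leq K$, we can now define the \emph{variations}
\[
L_j(\Xi_1,\dots,\Xi_j)(x):=\frac{\p^j}{\p s_1\cdots\p s_j}\bigg|_{s=0}\,g_{H+\sum s_i\Xi_i}(x).
\]
They are holomorphic in $x\in D$, real for real $x$, and symmetric and multilinear in the $\Xi_i\in V$. We extend them $\C$-multilinearly to $V_\C$.

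\begin{lemma}[Properties of the variations]\label{lem:var}\leavevmode
\begin{enumerate}
\item[(i)] $L_j(\Xi_1,\dots,\Xi_j)=0$ if $\Xi_1\in\cA_\C\cdot(q_2,-q_1)$.
\item[(ii)] Let $x\in D$ and $\Xi\in V_\C$, and put
\[
G(s)=g(x)+\sum_{j=1}^K\frac{s^j}{j!}L_j(\Xi,\dots,\Xi)(x).
\]
Then $\Theta\bigl(x,G(s),(\p^\alpha(F+sF_\Xi)(x))_{|\alpha|<m}\bigr)=O(s^{K+1})$.
\item[(iii)] For each admissible chart $\tau$, there are integers $l,\nu$ with the following property. For every $x\in U_\tau$, there are $l$ points of the real cube $(-2,2)^3$ such that $L_j(\Xi_1,\dots,\Xi_j)(x)=0$, for all $j\leq K$, whenever $\Xi_1$ vanishes to order at least $\nu$ at these points.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat real $\Xi_i$ and $\Xi$. In (ii), this is because the coefficient of each power of $s$ is polynomial in $\Xi$.

Assertion (i) holds because $g_{H'}$ depends only on $F_{H'}$. Assertion (ii) is the Taylor expansion of the equation satisfied by $g_{H+s\Xi}$.

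For (iii), let $\Psi$ be the system of $\tau$, and let $w(x)$ be its solution for $H$. Take the points at which the symbols $\p^\alpha F$ in $\Psi(x,w(x))$ are evaluated. Take $\nu$ larger than $K+|\alpha|$ for all these symbols. By \eqref{eq:persist}, we can compute $L_j(\Xi_1,\dots,\Xi_j)(x)$ by implicit differentiation of the system for $H+\sum s_i\Xi_i$. The result depends only on the $K$-jet of this system in $(w,s)$ at $(w(x),0)$. Under the hypothesis, that jet is unchanged when $\Xi_1$ is replaced by $0$.
\end{proof}

\subsection{Hyperbolic annihilators}\label{ssec:ann}
The points in Lemma \ref{lem:var}(iii) are given by different formulas on different boxes. The following lemma, a version with parameters of Kronecker's rank criterion for recurrent sequences, controls all the boxes at once.

\begin{lemma}[Annihilating polynomials]\label{lem:ann}
For $i=1,2,3$, there is a monic polynomial $P_i(x,Y)$ with coefficients holomorphic on $D$, hyperbolic on $D\cap\R^3$, such that
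\begin{equation}\label{eq:ann}
L_j\bigl(P_i(x,y_i)\,\Xi_1,\Xi_2,\dots,\Xi_j\bigr)(x)=0
\end{equation}
for all $x\in D$, $1\leq j\leq K$ and $\Xi_1,\dots,\Xi_j\in V_\C$. Here $P_i(x,y_i)$ is regarded, for fixed $x$, as an element of $\cA_\C$.
\end{lemma}

\begin{proof}
Fix $i$. For $x\in D$, let $J_x\subset\C[Y]$ be the ideal of polynomials $P$ such that $L_j(P(y_i)\Xi_1,\Xi_2,\dots,\Xi_j)(x)=0$ for all $j\leq K$ and all arguments. If $\tau$ is admissible and $x\in U_\tau$, then Lemma \ref{lem:var}(iii) shows that $J_x$ contains a monic polynomial of degree $l\nu$ with only real roots.

Form the infinite matrix whose $r$th row, $r\geq0$, lists the components of all the mappings $L_j(y_i^r\Xi_1,\Xi_2,\dots,\Xi_j)$, for $j\leq K$ and $\Xi_1,\dots,\Xi_j\in V$. Its entries are holomorphic on $D$ and real at real points. The elements of $J_x$ correspond to the linear relations among its rows at $x$.

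For $d$ large, the rows $0,\dots,d$ are dependent at every point of $U_\sigma$. Their maximal minors then vanish identically, so they are dependent at every point of $D$. Take the least $d$ with the latter property. If $d=0$, put $P_i=1$. Otherwise, some $d\times d$ minor $\Delta$ of the rows $0,\dots,d-1$ is not identically zero. Where $\Delta(x)\neq0$, the ideal $J_x$ is generated by a monic polynomial $P_i(x,Y)$ of degree $d$. By Cramer's rule, its coefficients are holomorphic, and real for real $x$.

If $|\lambda|>2$, then $y_i-\lambda$ is invertible in $\cA_\C$, so that $(Y-\lambda)Q\in J_x$ implies $Q\in J_x$. Hence all roots of $P_i(x,\cdot)$ have modulus at most $2$. The coefficients of $P_i$ are therefore bounded, and extend holomorphically across $\{\Delta=0\}$. Identity \eqref{eq:ann} extends by continuity.

If $\tau$ is admissible, $x\in U_\tau$ and $\Delta(x)\neq0$, then $P_i(x,\cdot)$ divides a polynomial with only real roots. Such points are dense in $D\cap\R^3$. By continuity of the roots, $P_i$ is hyperbolic.
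\end{proof}

\subsection{A deformation off the curve}\label{ssec:deform}
So far, $F$ has been perturbed only by functions vanishing on $\gamma$. We now remove this restriction. For $t>0$, put $a=\gamma(t)$ and
\[
x(z)=a+(0,z_1,z_2),\qquad b_\eps(y)=\sum_{l=0}^{m-1}\eps_l\,(y_1-a_1)^l,
\]
where $z=(z_1,z_2)$, $\eps=(\eps_0,\dots,\eps_{m-1})$, and $m$ is the integer attached to $\Theta$.

\begin{proposition}[Deformation of a solution]\label{prop:deform}
For every sufficiently small $t>0$, there is $G\in\R\{z\}[\eps]^k$ such that $G(z,0)=g(x(z))$ and
\begin{equation}\label{eq:deform}
\Theta\Bigl(x(z),\,G(z,\eps),\,\bigl(\p^\alpha(F+b_\eps)(x(z))\bigr)_{|\alpha|<m}\Bigr)\equiv0\mod(\eps)^{K+1}.
\end{equation}
\end{proposition}

\begin{proof}
Take $P_1,P_2,P_3$ from Lemma \ref{lem:ann}. After multiplying $P_i$ by $(Y-x_i)^m$, we may assume that it is divisible by this polynomial. Below, $x=x(z)$, and $z$ ranges over a bidisc in $\C^2$ whose radius may depend on $t$.

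\medskip\noindent
\emph{Step I: localization.} Factor $P_i=P_i^0P_i^1$ near $a$ into monic polynomials with
\[
P_i^0(a,Y)=(Y-a_i)^{d_i},\qquad P_i^1(a,a_i)\neq0.
\]
Then $(Y-x_i)^m$ divides $P_i^0$. The two factors are coprime. So there is a polynomial $e_i(x,Y)$ in $Y$, with real-analytic coefficients near $a$, which is divisible by $P_i^1$ and congruent to $1$ modulo $P_i^0$. Put
\[
e=\prod_{i=1}^3e_i(x,y_i),\qquad
I_z=\bigl(P_i^0(x,y_i)\bigr)_{i=1,2,3}\subset\C[y],\qquad
A_z=\C[y]/I_z.
\]
The monomials $y^\beta$ with $\beta_i<d_i$ form a basis of $A_z$, in which the multiplication depends holomorphically on $z$.

Each $e\,P_i^0(x,y_i)$ is a multiple of $P_i(x,y_i)$. By \eqref{eq:ann} and symmetry, the formula
\[
\Lambda_{j,z}(\xi_1,\dots,\xi_j):=L_j(e\xi_1,\dots,e\xi_j)(x)
\]
therefore defines a symmetric multilinear mapping on $A_z^2$. In the monomial basis, it is holomorphic in $z$ and real for real $z$. By Lemma \ref{lem:var}(i), it vanishes whenever an argument lies in $A_z\cdot(q_2,-q_1)$.

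\medskip\noindent
\emph{Step II: for $z\neq0$, one of $q_1,q_2$ is invertible in $A_z$.} Let $y\in\C^3$ be a zero of $I_z$. Lemma \ref{lem:roots}, applied to the hyperbolic polynomials $P_i(x,x_i+Y)$, gives $|y-x|\leq Ct|z|$. Moreover,
\[
\nabla q_1(a)=2t^6\bigl(-\tfrac32t^2,\ 1,\ 0\bigr),\qquad
\nabla q_2(a)=2t^7\bigl(-t^3,\ -\tfrac12t,\ 1\bigr).
\]
Since $q_1(a)=q_2(a)=0$, Taylor's formula shows that, on a small enough bidisc,
\[
\Bigl|\frac{q_1(y)}{2t^6}-z_1\Bigr|\leq C't|z|,\qquad
\Bigl|\frac{q_2(y)}{2t^7}-z_2\Bigr|\leq C't|z|,
\]
with $C'$ independent of $t$. Assume that $C't<1/2$, and let $O_i$ be the part of the bidisc where $|z_i|>|z|/2$. For $z\in O_i$, the polynomial $q_i$ does not vanish at any zero of $I_z$, so it is invertible in $A_z$. Its inverse is holomorphic in $z\in O_i$, and real for real $z$. The open sets $O_1$ and $O_2$ cover the punctured bidisc.

\medskip\noindent
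\emph{Step III: gluing.} Define $\xi\in A_z^2$ by
\[
\xi=(b_\eps/q_1,\,0)\ \text{ on }O_1,\qquad \xi=(0,\,b_\eps/q_2)\ \text{ on }O_2,
\]
and put
\[
G(z,\eps)=g(x)+\sum_{j=1}^K\frac1{j!}\,\Lambda_{j,z}(\xi,\dots,\xi).
\]
On $O_1\cap O_2$, the two choices of $\xi$ differ by $b_\eps(q_1q_2)^{-1}(q_2,-q_1)$, so they give the same $G$. Thus $G$ is a polynomial in $\eps$ whose coefficients are holomorphic on the punctured bidisc and real for real $z$. By Hartogs's theorem, they extend holomorphically to $z=0$. Clearly $G(z,0)=g(x)$.

It remains to check \eqref{eq:deform}, and it suffices to do so for each fixed $z\neq0$. Represent $\xi$ by polynomials using the monomial basis, and put $\Xi=e\xi\in V_\C$. Then $\Xi$ is linear in $\eps$, and $F_\Xi\equiv b_\eps$ modulo $I_z$. Every element of $I_z$ vanishes to order at least $m$ at $y=x$. Hence $\p^\alpha F_\Xi(x)=\p^\alpha b_\eps(x)$ for $|\alpha|<m$. Lemma \ref{lem:var}(ii) now shows that the homogeneous parts of degree at most $K$ in $\eps$ of the left-hand side of \eqref{eq:deform} vanish.
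\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:main2}}\label{ssec:proofs}
We first reduce to $n=3$. Suppose that $h\in\cD_3$, and that
\[
g_1^2\,h=g_2^2+\dots+g_k^2\quad\text{in }\cD_n,\qquad g_1\neq0,\quad n>3.
\]
If $g_1$ vanishes on $\{x_n=0\}$, then so does every $g_j$, and we can divide them all by $x_n$. By quasianalyticity, this can happen only finitely many times. We can then restrict to $\{x_n=0\}$, without changing the number of squares. Membership in the real radical also passes to the restriction.

Write $\ini(\cdot)$ for the homogeneous part of lowest degree of a nonzero series in $(z,\eps)$.

\begin{lemma}[Initial forms]\label{lem:initial}
Let $h[F]$ be a polynomial with rational coefficients in $x$ and in the $\p^\alpha F$, $|\alpha|<m$. Suppose that $h[F]$ is a sum of $s$ squares in $\cK_3$, and that
\[
\widetilde h(z,\eps):=h[F+b_\eps](x(z))
\]
has order $2$ at the origin for all small $t>0$. Then, for all small $t>0$, the form $\ini(\widetilde h)$ is a sum of at most $s$ squares in $\R(z,\eps)$.
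\end{lemma}

\begin{proof}
By Lemma \ref{lem:param}, the equation $g_1^2\,h[F]=g_2^2+\dots+g_{s+1}^2$ has a $0$-definable analytic solution with $g_1\neq0$. The mapping $(t,z)\mapsto\gamma(t)+(0,z_1,z_2)$ is open for $t>0$, so the composite of $g_1$ with it is a nonzero analytic germ. Some coefficient of its expansion in $z$ is therefore a nonzero germ in $t$. Hence there is an integer $\mu$ such that $g_1(x(z))$ has order at most $\mu$ at $z=0$, for all small $t>0$.

Apply Proposition \ref{prop:deform} with $K=2\mu+2$. For small $t$, we get
\[
G_1^2\,\widetilde h\equiv G_2^2+\dots+G_{s+1}^2\mod(\eps)^{K+1},
\]
where $G_1$ has order at most $\mu$. The left-hand side has order at most $K$, so both sides have the same initial form. Squares of real forms cannot cancel. Thus $\ini(G_1)^2\ini(\widetilde h)$ is the sum of the $\ini(G_j)^2$ over those $j\geq2$ for which $G_j$ has least order.
\end{proof}

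\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $H$ as in \S\ref{ssec:generic}. On $[-1,1]^3$ we have $H_1^2+H_2^2\leq1/2$, so $f\geq\frac12(q_1^2+q_2^2)\geq0$ by the Cauchy--Schwarz inequality. With $m=1$,
\[
\widetilde f=q_1(x(z))^2+q_2(x(z))^2-\bigl(F(x(z))+\eps_0\bigr)^2.
\]
Since $q_1$, $q_2$ and $F$ vanish at $a$, this series has order $2$, and its initial form equals $-\eps_0^2$ when $z=0$. That form is not a sum of squares of rational functions. By Lemma \ref{lem:initial}, $f$ is not a sum of squares in $\cK_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We use the same $H$.

(a) Suppose that, in $\cD_3$,
\[
F^{2r}+g_4^2+\dots+g_k^2=q_1g_2+q_2g_3.
\]
Regard this as an equation in which $g_1$ does not occur. Apply Lemma \ref{lem:param}, and then Proposition \ref{prop:deform} with $m=1$ and $K=2r$. Setting $z=0$ gives
\[
\eps_0^{2r}+\sum_{j\geq4}G_j(0,\eps_0)^2=O(\eps_0^{2r+1}),
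\]
which is impossible for real $G_j$.

(b) Put $h[F]=\sum_{j<m}(E^jF)^2$. For every function $\phi$, we have $(E\phi)\circ\gamma=t\,\frac{d}{dt}(\phi\circ\gamma)$. Hence $E^jF(a)=0$ for all $j$. Moreover, $(E^jb_\eps)(x(z))$ equals $j!\,(4a_1)^j\eps_j$ plus a linear combination of $\eps_0,\dots,\eps_{j-1}$. It follows that $\ini(\widetilde h)$ is the sum of the squares of $m$ linearly independent linear forms in $(z,\eps)$.

By a theorem of Cassels \cite{Cassels}, $X_1^2+\dots+X_m^2$ is not a sum of fewer than $m$ squares in $\R(X_1,\dots,X_m)$. This remains true when further variables are adjoined, as one sees by specializing them. Lemma \ref{lem:initial} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:plane}}\label{sec:plane}

Nowak \cite{NowakDiv} proved that, in every polynomially bounded o-minimal expansion of the real field, $h\,\R[[x]]\cap\cD_n=h\,\cD_n$ for all $h\in\cD_n$. It is therefore enough to treat a quasianalytic class $\cQ$ such that
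\begin{equation}\label{eq:div}
h\,\R[[x]]\cap\cQ_2=h\,\cQ_2\qquad\text{for all }h\in\cQ_2.
\end{equation}
Let $f\in\cQ_2$ be nonnegative. Positive units are squares, by the implicit function theorem, so we may assume that $f\neq0$ and $f(0)=0$. We reduce to the argument of Bochnak and Risler \cite{BR} for analytic germs. Finite determinacy is used in a similar way in \cite{BK}.

\medskip\noindent
\emph{Two nonzero germs $a,b\in\cQ_2$ have a formal greatest common divisor that lies in $\cQ_2$.} Write $a=\phi a'$ and $b=\phi b'$ in $\R[[x]]$, with $a',b'$ coprime. We use induction on the intersection number $i(a',b')=\dim\R[[x]]/(a',b')$. If it is zero, then $a'$ or $b'$ is a unit, and we are done.

Otherwise, choose linear coordinates in which $a(x_1,0)$ and $b(x_1,0)$ are nonzero. We may assume that the order of the first is at most that of the second. Then $h=b(x_1,0)/a(x_1,0)$ lies in $\cQ_1$, and $b-ha=x_2c$ with $c\in\cQ_2$. Since $x_2$ does not divide $\phi$, we have $c=\phi c'$ with $x_2c'=b'-ha'$. Hence
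\[
i(a',c')=i(a',b')-i(a',x_2)<i(a',b'),
\]
and the induction hypothesis applies to $a$ and $c$.

\medskip\noindent
\emph{The reduced part of $f$ can be made polynomial.} By the preceding step and \eqref{eq:div}, the reduced series $r=f/\gcd(f,\p_1f,\p_2f)$ can be taken in $\cQ_2$. Since $r$ is reduced and there are two variables, its partial derivatives generate an ideal of $\R[[x]]$ containing a power $\fm^N$ of $\fm=(x_1,x_2)$. Let $T$ be the Taylor polynomial of $r$ of degree $2N+2$. By Nakayama's lemma, $\fm^N\subset(\p_1T,\p_2T)$ in $\cQ_2$. Thus
\[
r-T=\sum_{i,j}c_{ij}\,\p_iT\,\p_jT,\qquad c_{ij}\in\fm^2\cQ_2.
\]
Following Tougeron \cite{Tougeron}, put $\Phi_i=x_i+\sum_jw_{ij}\p_jT$. By Taylor's formula,
\[
T\circ\Phi-T=\sum_{i,j}\bigl(w_{ij}+Q_{ij}(x,w)\bigr)\p_iT\,\p_jT,
\]
where the $Q_{ij}$ are polynomials of order at least $2$ in $w$. The implicit function theorem gives a solution $w_{ij}\in\fm^2\cQ_2$ of the system $w_{ij}+Q_{ij}=c_{ij}$. Then $\Phi$ is a change of coordinates of class $\cQ$, and $r=T\circ\Phi$. We may therefore assume that $r$ is a polynomial.

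\medskip\noindent
\emph{$f$ is a sum of two squares.} The irreducible factors of $r$ in $\C[[x]]$ can be taken to be algebraic power series. Their real and imaginary parts are Nash germs, which belong to $\cQ_2$ by the Artin--Mazur theorem and the implicit function theorem \cite[Chapter 8]{BCR}. Group the factors into real ones $\phi_i$ and conjugate pairs $\psi_j,\overline\psi_j$. By \eqref{eq:div},
\[
f=u\prod_i\phi_i^{n_i}\prod_j(\psi_j\overline\psi_j)^{m_j},
\]
where $u$ is a unit of $\cQ_2$. Each $\phi_i$ defines a complex branch invariant under conjugation, which therefore has a real parametrization. At its real points near $0$, other than $0$, the function $\phi_i$ changes sign and the other factors do not vanish. Since $f\geq0$, every $n_i$ is even and $u(0)>0$. Hence $f=(\operatorname{Re}A)^2+(\operatorname{Im}A)^2$, where
\[
A=\sqrt u\,\prod_i\phi_i^{n_i/2}\prod_j\psi_j^{m_j}.
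\]
Both $\operatorname{Re}A$ and $\operatorname{Im}A$ lie in $\cQ_2$. \qed

\end{document}
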